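\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\RK}{RK}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\RO}{RO}
\newcommand{\rk}{\mathrm{RK}}
\newcommand{\rb}{\mathrm{RB}}
\newcommand{\co}{\mathrm{C}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pow}{\mathcal P}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Universality of the Rudin--Keisler order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are $2^{2^\lambda}$ uniform ultrafilters on an infinite cardinal $\lambda$, and each has at most $2^\lambda$ Rudin--Keisler predecessors. We prove in ZFC that these bounds are the only obstructions to embeddability: a partial order embeds into the Rudin--Keisler order of these ultrafilters if and only if it has at most $2^{2^\lambda}$ elements, each with at most $2^\lambda$ predecessors. The same holds for the Rudin--Blass order and, when $\lambda=\omega$, for the Comfort order.
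\end{abstract}

\maketitle

\section{Definitions and the results}

Throughout, $\lambda$ is an infinite cardinal and $\kappa:=2^\lambda$. We work in ZFC. The \emph{image} of an ultrafilter $V$ on a set $X$ under a function $f\colon X\to X'$ is the ultrafilter $f(V):=\{A\subseteq X':f^{-1}[A]\in V\}$. One writes $U\leq_\rk V$ iff $U=f(V)$ for some $f$, and $U\leq_\rb V$ iff $f$ can be taken finite-to-one. These preorders are the \emph{Rudin--Keisler order} and the \emph{Rudin--Blass order}. An ultrafilter on $\lambda$ is \emph{uniform} iff all of its members have size $\lambda$, and $\RK(\lambda)$ denotes the set of uniform ultrafilters on $\lambda$ equipped with $\leq_\rk$. An \emph{embedding} of a partial order $P$ into a preorder $\sqsubseteq$ is a map $p\mapsto U_p$ such that $p\leq q$ iff $U_p\sqsubseteq U_q$.

Call a partial order \emph{$\lambda$-admissible} iff it has at most $2^\kappa$ elements and each element has at most $\kappa$ predecessors. Since there are only $2^\kappa$ ultrafilters on $\lambda$ and only $\kappa$ functions from $\lambda$ to $\lambda$, every partial order which embeds into $\RK(\lambda)$ is $\lambda$-admissible.

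The problem of determining which partial orders do embed goes back to the first studies of the Rudin--Keisler order around 1970; see the introduction of~\cite{PoSa} for its history. Without additional axioms, even the case of finite partial orders and $\lambda=\omega$ was still listed as open by Hart and van Mill in 2024~\cite[Problem~61]{HvM}, and was settled only recently by Poliakov and Saveliev~\cite{PoSa}. We solve the general problem.

\begin{thm}\label{thm:main}
For every infinite cardinal $\lambda$, the order $\RK(\lambda)$ is universal for $\lambda$-admissible partial orders. That is, a partial order embeds into $\RK(\lambda)$ if and only if it has at most $2^{2^\lambda}$ elements, each of which has at most $2^\lambda$ predecessors.
\end{thm}

All reductions in our construction are finite-to-one, so the same map is also an embedding for $\leq_\rb$.

On $\omega$ we can also treat a coarser order. A Tychonoff space is \emph{$U$-compact} iff every sequence in it has a limit along $U$. The \emph{Comfort order} is defined by $U\leq_\co V$ iff every $V$-compact space is $U$-compact; it contains $\leq_\rk$ (see~\cite{GF}). The closure of $\omega$ under $V$-limits in $\beta\omega$ is a $V$-compact space of size at most $\cc=2^{\aleph_0}$, and it contains every $U\leq_\co V$. Hence $\omega$-admissibility is necessary for embeddability into $\leq_\co$ as well.

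\begin{thm}\label{thm:comfort}
For every $\omega$-admissible partial order $P$ there are non-principal ultrafilters $(U_p)_{p\in P}$ on $\omega$ such that $U_p\leq_\rb U_q$ whenever $p\leq q$, and $U_p\not\leq_\co U_q$ whenever $p\not\leq q$. Consequently, for every preorder between $\leq_\rb$ and $\leq_\co$, the partial orders which embed into it are exactly the $\omega$-admissible ones.
\end{thm}

In particular, the Rudin--Blass, Rudin--Keisler and Comfort orders on $\omega$, each taken modulo its equivalence relation, embed into one another.

\section{Related work and possible extensions}

\subsection{Earlier embedding theorems}

We state these for $\lambda=\omega$. In ZFC, Kunen~\cite{Ku72} constructed incomparable ultrafilters, and Shelah and Rudin~\cite{ShRu} an antichain of size $2^\cc$. There are well-ordered chains of length $\cc^+$ (see~\cite[\S10]{CN}), and it follows from work of Booth~\cite{Booth} that all linear orders of size $\aleph_1$ embed. The strongest ZFC results for general partial orders that we know of are those of Poliakov and Saveliev~\cite{PoSa}. They embed the lattice of finite subsets of $2^\cc$, and the lattice of countable subsets of $\omega_1$, into every relation between $\leq_\rk$ and $\leq_\co$. No element of either lattice has a copy of $\omega_1$ below it, so these results cover neither $\pow(\omega)/\mathrm{fin}$ nor all partial orders of size $\aleph_1$. Theorem~\ref{thm:comfort} contains all of the embeddings just listed, and applies to the lattice of all subsets of $2^\cc$ of size at most $\cc$.

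More was known under additional axioms. Blass~\cite{Blass} embedded $\pow(\omega)$ under CH. Raghavan and Shelah~\cite{RaSh} embedded $\pow(\omega)/\mathrm{fin}$ into the P-points under Martin's axiom, and Kuzeljevi\'c and Raghavan~\cite{KR18} obtained a chain of P-points of length $\cc^+$ under CH. The class of $\omega$-admissible orders appears in the corresponding conjecture for P-points~\cite[Conjecture~5.8]{KR24}. ZFC does not prove that P-points exist, and we make no claim about them.

\subsection{The method and its sources}

Our starting point is the proof by Pinsker and Shelah~\cite{PiSh} that the lattice of transformation monoids on $\lambda$ is universal. They use an independent family to place $2^\lambda$ freely behaving functions on $\lambda$ points. The resulting ``independent composition engine'' has a separate witness for every inequality that must hold, and its independence excludes all other inequalities. The same plan gives the \emph{reduction engine} of Section~\ref{sec:engine}, in which an independent family codes self-maps of finite partial orders. Since we have $2^\kappa$ inequalities to witness and only $\kappa$ functions, each function must serve all elements of $P$ at once.

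The engine represents $P$ faithfully with respect to a restricted class of maps, the regressive ones. In Sections~\ref{sec:sums}--\ref{sec:fibres} we form sums of ultrafilters over the engine in such a way that every reduction between the sums induces a regressive map.

Several further ideas are borrowed. Spending an independent family along a recursion of length $2^\lambda$ is Kunen's method~\cite{Ku72}. Lemma~\ref{lem:section} adapts an argument of van Douwen for embedding P-spaces into $\beta\lambda$, which is described in~\cite{HvM}. Weak P-points and Fubini products are the tools of~\cite{PoSa}, and we use them in Section~\ref{sec:comfort}. Lemma~\ref{lem:weakP} combines Kunen's construction of weak P-points~\cite{Ku80} with its refinements by van Mill~\cite{vM} and Simon~\cite{Simon}; we prove the version that we need.

\subsection{Open problems}

The ultrafilters of Theorem~\ref{thm:comfort} are limits of countable sets of non-principal ultrafilters, and its proof relies on countability. This leaves two questions.

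\begin{prob}
Does ZFC prove that every $\omega$-admissible partial order embeds into the Rudin--Keisler order of weak P-points?
\end{prob}

\begin{prob}
Does the analogue of Theorem~\ref{thm:comfort} hold for uncountable $\lambda$?
\end{prob}

\section{Proof of the theorems}

Fix a non-empty $\lambda$-admissible partial order $P$. We identify points with principal ultrafilters. For an ultrafilter $U$ on $X$ and ultrafilters $(\sigma_x)_{x\in X}$ on $X'$, we set
$$
\lim_{x\to U}\sigma_x:=\{A\subseteq X':\{x:A\in\sigma_x\}\in U\}.
$$
This is the limit along $U$ in the space $\beta X'$ of ultrafilters on $X'$, and it commutes with images.

By a theorem of Engelking and Kar\l owicz~\cite{EK}, there is an \emph{independent family} of functions $F_\xi\colon\lambda\to\lambda$, $\xi<\kappa$. This means that for every finite partial function $t$ from $\kappa$ to $\lambda$, the set
$$
O_t:=\{m\in\lambda:F_\xi(m)=t(\xi)\text{ for all }\xi\in\dom t\}
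$$
is non-empty. We fix such a family.

\subsection{Reduction engines}\label{sec:engine}

Let $Z$ be the set of quadruples $z=(Q,s,m,b)$, where $Q$ is a partial order on a finite subset of $\omega$, $s$ is a finite subset of $\lambda$, $m\in\lambda$, and $b\in Q$. Then $|Z|=\lambda$. We write $s(z)$ for the second entry of $z$. The elements with given $Q,s,m$ form a \emph{block} of $Z$, which we identify with $Q$. Write $x\preceq z$ iff $x$ and $z$ lie in the same block and $x$ is below or equal to $z$ there, and put $\dn z:=\{x:x\preceq z\}$.

A map $h\colon Z\to Z$ is \emph{regressive} iff $h(z)\preceq z$ for all $z$. An ultrafilter on $Z$ is \emph{fine} iff it contains $Z^\delta:=\{z:\delta\in s(z)\}$ for every $\delta<\lambda$. Fine ultrafilters are uniform. Let $\Fn$ be the set of finite partial functions from $\lambda$ to $2$.

A \emph{reduction engine} for $P$ is a family $(w_p)_{p\in P}$ of fine ultrafilters on $Z$ with the following properties.
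\begin{itemize}
\item[(i)] (Reduction) If $p\leq q$, then $f(w_q)=w_p$ for some regressive $f$.
\item[(ii)] (Independence) If $p\not\leq q$ and $h_0,h_1,\ldots$ are regressive, then some member of $w_p$ belongs to none of the $h_n(w_q)$.
\item[(iii)] (Evasion) For every $\psi\colon Z\to\Fn$ there is $\eta\colon\lambda\to 2$ such that for every $q\in P$ there is $\delta<\lambda$ with
$$
\{z:\delta\in\dom\psi(z)\text{ and }\psi(z)\subseteq\eta\}\notin w_q.
$$
\end{itemize}

\begin{lem}\label{lem:engine}
There exists a reduction engine for $P$.
\end{lem}

\begin{proof}
Call $B\subseteq\lambda$ \emph{thick} iff there is a finite partial function $t$, a \emph{witness}, such that $B$ meets $O_{t'}$ for all finite $t'\supseteq t$. If $B\cup B'$ is thick, then so is $B$ or $B'$. Indeed, if $t$ is a witness for the union but not for $B$, then $B\cap O_{t'}=\emptyset$ for some $t'\supseteq t$, and $t'$ is a witness for $B'$. Note also that if $t$ is a witness for $B$ and $\xi\notin\dom t$, then $B\cap F_\xi^{-1}\{\gamma\}$ is thick for every $\gamma<\lambda$.

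An \emph{instruction} for a finite partial order $Q$ is a pair $(\varphi,C)$, where $C\subseteq Q$ and $\varphi\colon Q\to Q$ satisfies $\varphi(b)\leq b$ for all $b$. For each $Q$, code its instructions by fixing a map from $\lambda$ onto the set of them. For $\xi<\kappa$ we define a regressive map $f_\xi$ and a set $A_\xi\subseteq Z$ block by block: on the block given by $(Q,s,m)$, the pair $(f_\xi,A_\xi)$ is the instruction with code $F_\xi(m)$.

Let $\Omega$ be the set of quadruples $(Q,s,m,a)$ with $Q,s,m$ as before and $a\colon P\to Q$ an arbitrary function. For $p\in P$ define $x_p\colon\Omega\to Z$ by $x_p(Q,s,m,a):=(Q,s,m,a(p))$. We shall construct an ultrafilter $\mathcal W$ on $\Omega$ and put $w_p:=x_p(\mathcal W)$.

The \emph{sections} of $X\subseteq\Omega$ are the sets $X_{Q,s,a}:=\{m:(Q,s,m,a)\in X\}$, and $X$ is \emph{large} iff it has a thick section. The sets which are not large form a proper ideal. A family of subsets of $\Omega$ is \emph{consistent} iff all of its finite intersections are large. Every consistent family thus extends to an ultrafilter of large sets. By consulting such an ultrafilter we can \emph{decide} any collection of sets, that is, add each of them or its complement to the family, without losing consistency.

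For a relation $R\subseteq Z^l$ and distinct $p_1,\ldots,p_l\in P$, the set of points of $\Omega$ at which $(x_{p_1},\ldots,x_{p_l})\in R$ is called an \emph{instance} of $R$. We denote instances by their defining conditions in square brackets. For $\lambda\leq\theta<\kappa$, a family is \emph{$\theta$-bounded} iff it consists of instances of at most $\theta$ relations; it may well have $2^\kappa$ members. The closure of a $\theta$-bounded family under finite intersections is $\theta$-bounded, because there are only finitely many ways to identify variables in a conjunction of finitely many relations. We tacitly close all our families in this way.

The section at $(Q,s,a)$ of the above instance of $R$ depends only on $R$, $Q$, $s$ and $(a(p_1),\ldots,a(p_l))$. Hence the members of a $\theta$-bounded family $\Sigma$ have at most $\theta$ sections altogether. Choose a witness for each thick one. Any $\xi<\kappa$ outside the domains of these witnesses is \emph{fresh} for $\Sigma$, in the sense that $B\cap F_\xi^{-1}\{\gamma\}$ is thick for every thick section $B$ of a member of $\Sigma$ and every $\gamma<\lambda$.

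We start with the family $\Sigma_0$ generated by
$$
[x_p\preceq x_q]\ \ (p\leq q),\qquad [x_p\not\preceq x_q]\ \ (p\not\leq q),\qquad [x_p\in Z^\delta]\ \ (p\in P,\ \delta<\lambda).
$$
It is $\lambda$-bounded. It is also consistent. Given finitely many of these sets, let $a$ map the elements of $P$ involved isomorphically onto some $Q$, and let $s$ contain the ordinals $\delta$ involved. Then the section of the intersection at $(Q,s,a)$ is $\lambda$.

Each of the following three steps extends a consistent $\theta$-bounded family $\Sigma\supseteq\Sigma_0$ to another one.

\smallskip
\emph{Step A, for a map $\pi\colon P\to P$ with $\pi(q)\leq q$ for all $q$.} Take $\xi$ fresh for $\Sigma$, and add the sets $[f_\xi(x_q)=x_{\pi(q)}]$ for all $q\in P$.

To check consistency, let $X\in\Sigma$ and let $N\subseteq P$ be finite. Intersecting $X$ with members of $\Sigma_0$, we may assume that $a$ is an order embedding on $N\cup\pi[N]$ whenever $(Q,s,m,a)\in X$. Let $X_{Q,s,a}$ be a thick section. Put $\varphi(a(q)):=a(\pi(q))$ for $q\in N$, let $\varphi$ fix the other points of $Q$, and let $\gamma$ code the instruction $(\varphi,\emptyset)$. For every $m$ in the thick set $X_{Q,s,a}\cap F_\xi^{-1}\{\gamma\}$, the point $(Q,s,m,a)$ lies in $X$ and in all the new sets with $q\in N$.

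\smallskip
\emph{Step B, for a set $T\subseteq P$ and regressive maps $(h_n)_{n<\omega}$.} First enlarge $\Sigma$ by deciding all the sets $[h_n(x_q)=x_r]$. Then take $\xi$ fresh for $\Sigma$. Add $[x_r\in A_\xi]$ for all $r\in T$, and add $[h_n(x_q)\notin A_\xi]$ for every pair $(n,q)$ such that $[h_n(x_q)\neq x_r]\in\Sigma$ for all $r\in T$.

To check consistency, consider $X\in\Sigma$, a finite $T_0\subseteq T$, and finitely many such pairs. We may assume that $X\subseteq[h_n(x_q)\neq x_r]$ for these pairs and all $r\in T_0$. Let $X_{Q,s,a}$ be thick and let $\gamma$ code $(\mathrm{id},a[T_0])$. Suppose that $m\in X_{Q,s,a}\cap F_\xi^{-1}\{\gamma\}$. At the point $(Q,s,m,a)$, the elements of $A_\xi$ in the block given by $(Q,s,m)$ are exactly the $x_r$ with $r\in T_0$. Each $h_n(x_q)$ under consideration lies in this block and differs from these elements. So the point satisfies all the conditions considered.

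\smallskip
\emph{Step C, for a map $\psi\colon Z\to\Fn$.} First enlarge $\Sigma$ by deciding all the sets $[\delta\in\dom\psi(x_q)]$. Let $N$ be the set of those $q$ for which $[\delta\in\dom\psi(x_q)]\in\Sigma$ for every $\delta<\lambda$. We shall find $\eta\colon\lambda\to2$ such that the sets $[\psi(x_q)\not\subseteq\eta]$, $q\in N$, can be added consistently, and we add them.

For $X\in\Sigma$ and a finite $N_0\subseteq N$, call $\eta$ \emph{bad} for $(X,N_0)$ iff
$$
X_\eta:=X\cap\bigcap_{q\in N_0}[\psi(x_q)\not\subseteq\eta]
$$
is not large. We claim that at most $k:=|N_0|$ functions are bad for $(X,N_0)$. Let $\eta_0,\ldots,\eta_k$ be distinct, and choose a finite $d\subseteq\lambda$ on which they are pairwise different. The set $X':=X\cap\bigcap_{q\in N_0}[d\subseteq\dom\psi(x_q)]$ belongs to $\Sigma$. At any point of $X'$, each of the $k$ partial functions $\psi(x_q)$ is contained in at most one $\eta_j$. Hence $X'\subseteq X_{\eta_0}\cup\cdots\cup X_{\eta_k}$, and some $X_{\eta_j}$ is large. This proves the claim.

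After adding dummy variables and permuting variables, $X$ is the instance of a relation $R$ at a tuple $(p_1,\ldots,p_l)$ with $N_0=\{p_1,\ldots,p_k\}$. At most $\theta$ pairs $(R,k)$ are needed for this. Since permutations of $P$ preserve largeness, the pair $(R,k)$ determines which functions are bad for $(X,N_0)$. So at most $\theta<2^\lambda$ functions are bad for some $(X,N_0)$, and any other $\eta$ is as required.

\smallskip
It remains to see that $\kappa$ steps suffice. By admissibility there are maps $\pi_\alpha\colon P\to P$, $\alpha<\kappa$, such that $\{\pi_\alpha(q):\alpha<\kappa\}=\{p:p\leq q\}$ for every $q$. We may also regard $P$ as a set of functions from $\kappa$ to $2$. Let $\mathcal T$ consist of the sets $\{p\in P:t\subseteq p\}$, where $t$ is a countable partial function from $\kappa$ to $2$. Then $|\mathcal T|\leq\kappa^{\aleph_0}=\kappa$, and for every $p\in P$ and every countable $N\subseteq P\setminus\{p\}$, some $T\in\mathcal T$ contains $p$ and misses $N$.

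In a recursion of length $\kappa$, taking unions at limits, perform Step~A for every $\pi_\alpha$, Step~B for every $T\in\mathcal T$ and every sequence of regressive maps, and Step~C for every $\psi$. The family at stage $\alpha<\kappa$ is consistent and $(|\alpha|+\lambda)$-bounded, so the recursion goes through. Let $\mathcal W$ be an ultrafilter containing all the sets obtained.

The ultrafilters $w_p=x_p(\mathcal W)$ are fine by the choice of $\Sigma_0$. Step~A gives~(i). Step~C gives~(iii), since for $q\notin N$ one of the sets $[\delta\notin\dom\psi(x_q)]$ was added. For~(ii), let $p\not\leq q$ and $(h_n)_{n<\omega}$ be given, and consider the set $N$ of all $r$ such that $[h_n(x_q)=x_r]\in\mathcal W$ for some $n$. Since $\Sigma_0\subseteq\mathcal W$, each $n$ contributes at most one $r$, and this $r$ satisfies $r\leq q$. So $N$ is countable and $p\notin N$. Choose $T\in\mathcal T$ containing $p$ and missing $N$. The set $A_\xi$ used in Step~B for $T$ and $(h_n)_{n<\omega}$ belongs to $w_p$ and to no $h_n(w_q)$.
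\end{proof}

From now on, $(w_p)_{p\in P}$ is a fixed reduction engine.

\subsection{From engines to ultrafilters}\label{sec:sums}

Let $S$ be a set of size $\lambda$, let $*$ be a new index, and suppose that we are given ultrafilters $v_j$ on $S$ for $j\in Z\cup\{*\}$. We assume that $v_*$ is \emph{regular}, i.e., that it contains a family of $\lambda$ sets such that each point of $S$ lies in only finitely many of them. Regular ultrafilters exist on every infinite set, and on a countable set all non-principal ultrafilters are regular.

Order $Z\cup\{*\}$ linearly, with $*$ as the last element. Fubini products of the $v_j$ are always taken in this order, with the convention that $B\in v\otimes v'$ iff $\{a:\{b:(a,b)\in B\}\in v'\}\in v$. Put $D(z):=\dn z\cup\{*\}$ and
$$
Y:=\{(z,y):z\in Z,\ y\in S^{D(z)}\}.
$$
Let $\tau_z$ be the product $\bigotimes_{j\in D(z)}v_j$, viewed as an ultrafilter on $Y$ which concentrates on $\{z\}\times S^{D(z)}$, and define
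$$
U_p:=\lim_{z\to w_p}\tau_z\qquad(p\in P).
$$
As $|Y|=\lambda$, these may be regarded as ultrafilters on $\lambda$. They are uniform, since $U_p$ projects to $w_p$.

\begin{lem}\label{lem:positive}
If $p\leq q$, then $U_p\leq_\rb U_q$.
\end{lem}

\begin{proof}
Let $f$ be regressive with $f(w_q)=w_p$, and put $\bar f(z,y):=(f(z),y\res D(f(z)))$. A Fubini product projects to each of its subproducts, so $\bar f(\tau_z)=\tau_{f(z)}$, and therefore $\bar f(U_q)=U_p$. Index a family witnessing the regularity of $v_*$ as $(E_{z,y'}:z\in Z,\ y'\in S^{\dn z})$. Since $*$ comes last, the set $B:=\{(z,y):y(*)\in E_{z,y\res\dn z}\}$ belongs to every $\tau_z$, and hence to $U_q$. Only finitely many elements of $B$ share a given value $y(*)$, and $\bar f$ preserves this value. Thus the map which agrees with $\bar f$ on $B$ and is the identity elsewhere is finite-to-one, and it sends $U_q$ to $U_p$.
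\end{proof}

We now have to choose the $v_z$ so that there are no further reductions. Let $\hat v_z$ be the copy of $v_z$ on $\{z\}\times S$, viewed as an ultrafilter on $Z\times S$. Define $\rho\colon Y\to Z\times S$ by $\rho(z,y):=(z,y(z))$, and write $\iota$ for the projection onto the first coordinate. Then
\begin{equation}\label{eq:rho}
\rho(U_p)=\lim_{z\to w_p}\hat v_z\qquad\text{and}\qquad\iota(\rho(U_p))=w_p.
\end{equation}

\subsection{A guessing game}

A \emph{colouring} is a function $c\colon Z\to\lambda$. We write $\Gamma(c)\subseteq Z\times\lambda$ for its graph, and likewise for partial colourings. A \emph{strategy} assigns to every $z\in Z$ and every colouring $c$ an ultrafilter $\sigma_z(c)$ on $Z\times\lambda$ which depends only on $z$ and $c\res\dn z$. One may think of $z$ as a player who sees the colours on $\dn z$ and tries to name a player together with that player's colour. The next lemma provides a colouring for which, in the limit, the successful players only name what they see.

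\begin{lem}\label{lem:guess}
For every strategy there is a colouring $c$ with the following property. Let $q\in P$ and $\sigma:=\lim_{z\to w_q}\sigma_z(c)$. If $\Gamma(c)\in\sigma$ and $\iota(\sigma)$ is fine, then $\dn z\times\lambda\in\sigma_z(c)$ for $w_q$-almost all $z$.
\end{lem}

\begin{proof}
List the blocks without repetition as $(Z_i)_{i<\lambda}$, and let $s_i$ be the value of $s(z)$ on $Z_i$. For $z\in Z_i$ and $d\colon Z_i\to\lambda$, the ultrafilter $\sigma_z(d)$ is well defined. Call $d$ \emph{safe} iff there are no $x,z\in Z_i$ such that $x\not\preceq z$ and $\sigma_z(d)$ is the principal ultrafilter at $(x,d(x))$. For every finite $M\subseteq\lambda$ with $|M|>|Z_i|^2$ there is a safe $d\colon Z_i\to M$. Indeed, if $d$ is chosen uniformly at random, then a given pair $x\not\preceq z$ violates safety with probability at most $1/|M|$, because $\sigma_z(d)$ does not depend on $d(x)$.

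For every ultrafilter $\mu$ on $Z\times\lambda$ which contains the graph of some colouring, fix one such colouring $c_\mu$.

By recursion on $i<\lambda$ we define a map $\psi$ on $Z_i$, and safe functions $d_{i,t}\colon Z_i\to\lambda$, indexed by the functions $t\colon s_i\to2$, whose ranges are pairwise disjoint for fixed $i$. Suppose that this has been done for all $j<i$. For $\delta<\lambda$ and $\varepsilon<2$ let
$$
H^i_{\delta,\varepsilon}:=\bigcup\{\Gamma(d_{j,t}):j<i,\ \delta\in s_j,\ t\colon s_j\to 2,\ t(\delta)=\varepsilon\}.
$$
The sets $H^i_{\delta,0}$ and $H^i_{\delta,1}$ are disjoint. Hence for $z\in Z_i$ and $d\colon Z_i\to\lambda$,
$$
\psi_z(d):=\{(\delta,\varepsilon)\in s_i\times2:H^i_{\delta,\varepsilon}\in\sigma_z(d)\}
$$
is a partial function from $s_i$ to $2$.

Call a colour \emph{forbidden} iff it equals $c_\mu(x)$, where $x\in Z_i$ and $\mu=\sigma_z(d_{j,t})$ for some $j<i$, $z\in Z_j$ and $t\colon s_j\to 2$. Each $j<i$ forbids finitely many colours, so fewer than $\lambda$ colours are forbidden. There is therefore an infinite sequence of safe functions $d\colon Z_i\to\lambda$ with pairwise disjoint ranges which use no forbidden colour. The tuple $(\psi_z(d))_{z\in Z_i}$ takes only finitely many values, so we can select $2^{|s_i|}$ of these functions which share the same tuple. Name them $d_{i,t}$ in any way, and let $(\psi(z))_{z\in Z_i}$ be their common tuple. This completes the recursion.

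Let $\eta$ be given by property~(iii) of the engine for $\psi$, and put
$$
c:=\bigcup_{i<\lambda}d_{i,\eta\res s_i}.
$$
Suppose that $q$ is a counterexample to the lemma. Then $w_q$-almost all $z$ satisfy $\Gamma(c)\in\sigma_z(c)$ and $\dn z\times\lambda\notin\sigma_z(c)$. Consider such a $z$, say $z\in Z_i$, and let $\mu:=\sigma_z(c)$. The part of $\Gamma(c)$ over the blocks after $Z_i$ is disjoint from $\Gamma(c_\mu)$, as forbidden colours were avoided, so it is not in $\mu$. The finite part of $\Gamma(c)$ over $Z_i$ is not in $\mu$ either, by safety and because $\dn z\times\lambda\notin\mu$. Hence $\mu$ contains the part $\Gamma'$ of $\Gamma(c)$ over the blocks before $Z_i$.

By the definition of $c$, for every $\delta<\lambda$ we have
$$
\Gamma'\cap H^i_{\delta,1-\eta(\delta)}=\emptyset
\qquad\text{and}\qquad
\Gamma'\cap(Z^\delta\times\lambda)\subseteq H^i_{\delta,\eta(\delta)}.
$$
Since $\psi(z)=\psi_z(c\res Z_i)$, it follows that $\psi(z)\subseteq\eta$, and that $\delta\in\dom\psi(z)$ as soon as $\delta\in s(z)$ and $Z^\delta\times\lambda\in\sigma_z(c)$. For each fixed $\delta$, the last two conditions hold for $w_q$-almost all $z$, because $w_q$ and $\iota(\sigma)$ are fine. This contradicts the choice of $\eta$.
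\end{proof}

\subsection{Excluding the other reductions}\label{sec:fibres}

We shall apply Lemma~\ref{lem:guess} once for every potential reduction. To keep these applications from interfering with each other, we use the following family of ultrafilters.

\begin{lem}\label{lem:section}
There are ultrafilters $v^t$ on $\lambda$, indexed by the functions $t\colon\kappa\to\lambda$, such that:
\begin{itemize}
\item[(1)] $F_\xi^{-1}\{t(\xi)\}\in v^t$ for all $t$ and all $\xi<\kappa$;
\item[(2)] for every $A\subseteq\lambda$ there is $E\subseteq\kappa$ of size at most $\lambda$ such that the truth of $A\in v^t$ depends only on $t\res E$.
\end{itemize}
\end{lem}

\begin{proof}
Make $\lambda$ a discrete abelian group, and let $G:=\lambda^\kappa$ be the product group with the product topology. By independence, the map $\Phi\colon\lambda\to G$ given by $\Phi(m):=(F_\xi(m))_{\xi<\kappa}$ has dense range. The subsets of $G$ which depend on finitely many coordinates form a subalgebra of the complete Boolean algebra $\RO(G)$ of regular open sets, and $C\mapsto\Phi^{-1}[C]$ embeds this subalgebra into $\pow(\lambda)$. By Sikorski's theorem, a homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra. So the inverse of our embedding extends to a homomorphism $e\colon\pow(\lambda)\to\RO(G)$. Let $\mathcal G$ be an ultrafilter of $\RO(G)$ containing all clopen neighbourhoods of $0$, and put
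$$
v^t:=\{A\subseteq\lambda:e(A)-t\in\mathcal G\}.
$$
Translations are automorphisms of $\RO(G)$, so $v^t$ is an ultrafilter. For $A=F_\xi^{-1}\{t(\xi)\}$ we have $e(A)-t=\{x\in G:x(\xi)=0\}$, which gives~(1).

For~(2), take a maximal disjoint family of non-empty basic open subsets of $e(A)$. It has at most $\lambda$ members, since each of them meets the range of $\Phi$. Let $E$ be the set of coordinates which they mention. As $e(A)$ is the interior of the closure of their union, it is invariant under translation by every element of $G$ which vanishes on $E$. Hence $e(A)-t$ depends only on $t\res E$.
\end{proof}

\begin{lem}\label{lem:negative}
Let $S=\lambda$ and let $v_*$ be regular. Then the ultrafilters $(v_z)_{z\in Z}$ can be chosen so that $U_p\leq_\rk U_q$ implies $p\leq q$.
\end{lem}

\begin{proof}
Every matrix $t\colon Z\times\kappa\to\lambda$ gives a choice $v_z:=v^{t(z,\cdot)}$. Write $\tau_z^t$ for the resulting products. We first observe:
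\begin{itemize}
\item[($*$)] If $B\in\tau_z^t$, then there is $E\subseteq\kappa$ of size at most $\lambda$ such that $B\in\tau_z^{t'}$ for every matrix $t'$ which agrees with $t$ on $Z\times E$.
\end{itemize}
This holds for all finite Fubini products of the $v_j$, by induction on the number of factors. For one factor it is Lemma~\ref{lem:section}(2), or trivial if the factor is $v_*$. If $B\in v_x\otimes\tau$, let $A\in v_x$ be the set of those $m$ for which the section $B_m$ belongs to $\tau$. Then take the union of a set $E$ for $A$ and of sets $E$ for all the $B_m$ with $m\in A$.

List all functions from $Y$ to $Z\times\lambda$ as $(g_\alpha)_{\alpha<\kappa}$. We construct $t$ in $\kappa$ stages, fixing at most $\lambda$ columns $t(\cdot,\xi)$ at each stage. At stage $\alpha$, pick a column $\xi$ which has not yet been fixed, and put $G_\xi(x,m):=(x,F_\xi(m))$. For a colouring $c$, let $t^c$ be the matrix which has the columns fixed so far, has $c$ as column $\xi$, and is $0$ elsewhere. Then
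$$
\sigma_z(c):=G_\xi(g_\alpha(\tau_z^{t^c}))
$$
is a strategy, since $\tau_z^{t^c}$ involves only the rows in $\dn z$. Let $c$ be the colouring given by Lemma~\ref{lem:guess}. Let $\mathcal A$ consist of $\Gamma(c)$, the sets $Z^\delta\times\lambda$ for $\delta<\lambda$, and the sets $\dn x\times\lambda$ for $x\in Z$. Apply~($*$), for every $z$, to the preimages under $G_\xi\circ g_\alpha$ of these $\lambda$ sets or of their complements. This allows us to fix column $\xi$ and at most $\lambda$ further columns, with the values they have in $t^c$, so that the final matrix $t$ will satisfy
\begin{equation}\label{eq:agree}
G_\xi(g_\alpha(\tau_z^t))\cap\mathcal A=\sigma_z(c)\cap\mathcal A\qquad\text{for all }z\in Z.
\end{equation}
Columns which are never fixed are set to $0$.

Now suppose that $U_p\leq_\rk U_q$. Then $g_\alpha(U_q)=\rho(U_p)$ for some $\alpha$. Let $\xi$ and $c$ be as at stage $\alpha$. By Lemma~\ref{lem:section}(1), $G_\xi(\hat v_z)$ is the principal ultrafilter at $(z,c(z))$. So by~\eqref{eq:rho}, the ultrafilter
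$$
\lim_{z\to w_q}G_\xi(g_\alpha(\tau_z^t))=G_\xi(\rho(U_p))
$$
contains $\Gamma(c)$, and its first projection is the fine ultrafilter $w_p$. By~\eqref{eq:agree}, the hypotheses in Lemma~\ref{lem:guess} hold for $q$. That lemma and~\eqref{eq:agree} give $\dn z\times\lambda\in g_\alpha(\tau_z^t)$ for $w_q$-almost all $z$. Since $\dn z$ is finite, there is a regressive $h$ such that $\iota(g_\alpha(\tau_z^t))=h(z)$ for these $z$. Taking limits yields $w_p=\iota(g_\alpha(U_q))=h(w_q)$, and so $p\leq q$ by property~(ii) of the engine.
\end{proof}

Lemmas~\ref{lem:positive} and~\ref{lem:negative} show that $p\mapsto U_p$ is an embedding for both $\leq_\rk$ and $\leq_\rb$. This proves Theorem~\ref{thm:main} and the remark following it.

\subsection{The Comfort order}\label{sec:comfort}

Let now $\lambda=\omega$. We keep the engine and the construction of Section~\ref{sec:sums}, but choose $S$ and the $v_j$ differently.

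\begin{lem}\label{lem:omit}
There is a non-principal ultrafilter $u$ on $\omega$ such that $u\not\leq_\rk w_q$ for all $q\in P$.
\end{lem}

\begin{proof}
Composing with a bijection, we may view the $F_\alpha$, $\alpha<\cc$, as independent functions from $\omega$ to the set of finite binary sequences. List all maps from $Z$ to $\omega$ as $(g_\alpha)_{\alpha<\cc}$, and let $\eta_\alpha$ be given by property~(iii) for $\psi=F_\alpha\circ g_\alpha$. By independence, the sets
$$
B_{\alpha,n}:=\{m:n\in\dom F_\alpha(m)\text{ and }F_\alpha(m)\subseteq\eta_\alpha\}\qquad(\alpha<\cc,\ n<\omega)
$$
have the finite intersection property. Let $u$ be an ultrafilter containing them. It is non-principal because $\bigcap_nB_{0,n}=\emptyset$, and $g_\alpha(w_q)=u$ would contradict the choice of $\eta_\alpha$.
\end{proof}

A non-principal ultrafilter on a countable set is a \emph{weak P-point} iff it is not in the closure of any countable set of other non-principal ultrafilters.

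\begin{lem}\label{lem:weakP}
There are a countable set $S$, a map $\ell\colon S\to\omega$, and weak P-points $v_j$ on $S$, for $j\in Z\cup\{*\}$, such that for all $j$:
\begin{itemize}
\item[(1)] $\ell(v_j)=u$;
\item[(2)] for no $g\colon S\to Z\times S$ is $g(v_j)$ in the closure of $\{\hat v_z:z\in Z\setminus\{j\}\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S$ be the set of pairs $(k,\varphi)$ with $k<\omega$ and $\varphi\colon\pow(k)\to\pow(\pow(k))$, and let $\ell(k,\varphi):=k$. For $X,W\subseteq\omega$ and $n\geq1$ put
$$
L^X_{W,n}:=\{(k,\varphi):W\cap k\in\varphi(X\cap k)\text{ and }|\varphi(X\cap k)|\leq n\}.
$$
These sets increase with $n$. For fixed $X$ and $n$, any $n+1$ of them with distinct $W$ have finite intersection. Call $X$ the \emph{row} of $L^X_{W,n}$. For $\mathcal R\subseteq\pow(\omega)$, an \emph{$\mathcal R$-cell} is an intersection of finitely many sets of the form $L^X_{W_1,n}\cap\cdots\cap L^X_{W_n,n}$ with pairwise distinct rows $X\in\mathcal R$, where $n$ and the $W_i$ may depend on $X$. The set $S$ counts as a cell. Every cell meets $\ell^{-1}\{k\}$ as soon as its rows have distinct intersections with $k$. A filter on $S$ is \emph{$\mathcal R$-free} iff each of its members meets each $\mathcal R$-cell.

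Start with $\mathcal R:=\pow(\omega)$, and for every $j$ let $\mathcal F_j$ be the filter generated by the sets $\ell^{-1}[B]$ with $B\in u$. These filters are $\mathcal R$-free and contain all cofinite sets. In a recursion of length $\cc$ we enlarge the filters and remove countably many rows from $\mathcal R$ at each stage, keeping all filters $\mathcal R$-free. At limits we take unions of the filters and the intersection of the sets of rows.

Any $B\subseteq S$ can be decided in $\mathcal F_j$ at the cost of finitely many rows. If adding $B$ preserves freeness, we add it. Otherwise $M\cap C\cap B=\emptyset$ for some $M\in\mathcal F_j$ and some $\mathcal R$-cell $C$, and we add $C$ and remove its rows. There are two kinds of tasks, $\cc$ of each kind, and we attend to each of them at some stage.

\smallskip
\emph{Given $j$ and a decreasing sequence $(C_n)_{n\geq1}$ of subsets of $S$.} Decide every $C_n$ in $\mathcal F_j$. If all of them now belong to $\mathcal F_j$, remove a row $X$ from $\mathcal R$, and add to $\mathcal F_j$ the sets
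$$
D_W:=\bigcup_{n\geq1}(C_n\cap L^X_{W,n})\qquad(W\subseteq\omega).
$$
Freeness is preserved because $D_{W_1}\cap\cdots\cap D_{W_n}\supseteq C_n\cap L^X_{W_1,n}\cap\cdots\cap L^X_{W_n,n}$.

\smallskip
\emph{Given $j$ and $g\colon S\to Z\times S$.} Remove a row $X$ from $\mathcal R$, and let $L_0:=L^X_{\emptyset,1}$ and $L_1:=L^X_{\omega,1}$, so that $L_0\cap L_1$ is finite. Decide $g^{-1}[Z\times L_0]$ in $\mathcal F_j$. If this set now belongs to $\mathcal F_j$, add $L_1$ to all the other filters, and otherwise add $L_0$ to them. They remain free for the remaining rows.

\smallskip
Let $v_j$ be the final filter $\mathcal F_j$. The tasks for constant sequences make it an ultrafilter, and~(1) is clear. After the task for $j$ and $g$, the set $Z\times L_0$ separates $g(v_j)$ from all $\hat v_z$ with $z\neq j$, which gives~(2). Finally, let $\mu_1,\mu_2,\ldots$ be non-principal ultrafilters different from $v_j$. Choose decreasing sets $C_n\in v_j\setminus\mu_n$, and consider the sets $D_W\in v_j$ added for this sequence. As $D_W\setminus C_n\subseteq\bigcup_{1\leq i<n}L^X_{W,i}$, the intersection of the sets $D_W$ for any $n$ distinct indices $W$ is contained in $C_n$ up to a finite set. So $\mu_n$ contains $D_W$ for fewer than $n$ indices $W$, and some $D_W$ belongs to no $\mu_n$.
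\end{proof}

Form the ultrafilters $U_p$ from these $v_j$.

\begin{lem}\label{lem:comfort}
If $p\not\leq q$, then $U_p\not\leq_\co U_q$.
\end{lem}

\begin{proof}
Let $K$ be the closure of $\{\hat v_z:z\in Z\}$ in $\beta(Z\times S)$. We begin with a standard separation argument, which shows:
\begin{itemize}
\item[($\dagger$)] If $U$ is an ultrafilter on a countable set and $\lim_{x\to U}\sigma_x\in K$, then either $U$-almost all $\sigma_x$ are principal, or $U$-almost all $\sigma_x$ lie in $K$.
\end{itemize}
It suffices to prove that the closure of a countable set $\{\mu_n:n<\omega\}$ of non-principal ultrafilters outside $K$ misses $K$. Let $Z=\{z_n:n<\omega\}$. Choose $B_n\in\mu_n$ belonging to no $\hat v_z$. Since $\hat v_{z_n}$ is a weak P-point, we can choose $C_n\in\hat v_{z_n}$ belonging to no $\mu_i$. The set $A:=\bigcup_n(C_n\setminus\bigcup_{i\leq n}B_i)$ belongs to every $\hat v_z$. It belongs to no $\mu_i$, because $A\cap B_i\subseteq\bigcup_{n<i}C_n$. This proves~($\dagger$).

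Next, let $D\subseteq Z\cup\{*\}$ be finite and non-empty, and let $g\colon S^D\to Z\times S$. We claim that if $\sigma:=g(\bigotimes_{j\in D}v_j)$ lies in $K$, then $\sigma=\hat v_x$ for some $x\in D\cap Z$. For $|D|=1$ this follows from Lemma~\ref{lem:weakP}(2). Otherwise let $j$ be the first element of $D$. Then $\sigma=\lim_{a\to v_j}\sigma_a$, where $\sigma_a$ is the image under $g(a,\cdot)$ of the product of the other factors. If almost all $\sigma_a$ are principal, then $\sigma$ is an image of $v_j$, and the case $|D|=1$ applies. If not, then by~($\dagger$) and induction almost all $\sigma_a$ lie in the finite set $\{\hat v_x:x\in D\cap Z\}$, and so does $\sigma$. This proves the claim. We deduce:
\begin{itemize}
\item[($\ddagger$)] If $g\colon Y\to Z\times S$ and $g(U_q)\in K$, then $\iota(g(U_q))=h(w_q)$ for some regressive $h$.
\end{itemize}
Indeed, $g(U_q)=\lim_{z\to w_q}g(\tau_z)$. The map $(z,a)\mapsto\ell(a)$ sends every element of $K$ to $u$, so by Lemma~\ref{lem:omit}, $g(U_q)$ is not an image of $w_q$. Hence it is not the case that almost all $g(\tau_z)$ are principal. By~($\dagger$) and the claim, there is a regressive $h$ with $g(\tau_z)=\hat v_{h(z)}$ for almost all $z$, and~($\ddagger$) follows.

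Let $H\subseteq\beta Z$ be the union of the closures of all countable subsets of $\{h(w_q):h\text{ regressive}\}$. Then $H$ contains the closure of each of its countable subsets, and $w_p\notin H$ by property~(ii). Consider the space
$$
\mathcal X:=\{\sigma\in\beta(Z\times S):\sigma\notin K\text{ or }\iota(\sigma)\in H\}.
$$
We show that it is $U_q$-compact. Let $\sigma=\lim_{x\to U_q}\sigma_x$, where $\sigma_x\in\mathcal X$ for all $x\in Y$. If $\sigma\notin K$, then $\sigma\in\mathcal X$, so assume that $\sigma\in K$. If almost all $\sigma_x$ are principal, then $\iota(\sigma)\in H$ by~($\ddagger$). Otherwise, by~($\dagger$), almost all $\sigma_x$ lie in $K$ and thus satisfy $\iota(\sigma_x)\in H$, so again $\iota(\sigma)\in H$.

On the other hand, $\mathcal X$ contains $Z\times S$, and the $U_p$-limit of $(\rho(x))_{x\in Y}$ in $\beta(Z\times S)$ is $\rho(U_p)$. By~\eqref{eq:rho}, this ultrafilter lies in $K$ and projects to $w_p\notin H$, so it is not in $\mathcal X$. Hence $\mathcal X$ is not $U_p$-compact.
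\end{proof}

Lemmas~\ref{lem:positive} and~\ref{lem:comfort} give the first assertion of Theorem~\ref{thm:comfort}. The second follows from the first and from the bound on Comfort predecessors noted before the theorem.

\end{document}
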